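\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{boxedminipage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\MCF}{\textsc{Metric Connected $d$-Factor}}

\begin{document}

\title{Approximating a Connected Regular Graph\\ of Minimum Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A basic task of network design is to join given points by a cheap graph that is connected and has prescribed degrees. We study the \MCF{} problem, which asks for a connected $d$-regular simple graph of minimum weight on a finite metric space. For $d=2$ this is the metric traveling salesman problem (TSP). For larger $d$, the best known approximation ratios date from 2013. They are $3$ in general and $r+1$ for even $d$, where $r$ is the ratio achievable for TSP. We give a $3/2$-approximation algorithm for every even $d$, so the guarantee of Christofides and Serdyukov extends from cycles to all even degrees. For odd $d$ we obtain the ratio $2+4/d$, and $8/3$ when $d=3$. We also show that the odd case is at least as hard to approximate as the $T$-tour problem.
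\end{abstract}

\section{Introduction}
Network design problems often combine a local requirement, the number of links at each node, with a global one, connectivity. Each is easy to meet at minimum cost on its own: the first by matching techniques and the second by a spanning tree. Together they contain the traveling salesman problem (TSP). For metric weights, Christofides~\cite{Christofides76} and Serdyukov~\cite{Serdyukov78} gave a $3/2$-approximation algorithm for TSP, and Karlin, Klein and Oveis Gharan~\cite{KarlinKO21} lowered the ratio by a tiny constant.

Several extensions to larger degrees have been studied under metric weights. Fukunaga and Nagamochi~\cite{FukunagaN09} considered loopless multigraphs with prescribed degrees and edge-connectivity, and obtained the ratio $5/2$ for even connectivity. Chan, Fung, Lau and Yung~\cite{ChanFLY11} gave constant ratios for highly connected graphs whose degrees are as small as the connectivity permits. B\'erczi, Mnich and Vincze~\cite{BercziMV22} achieved $3/2$ for the many-visits TSP, in which even degrees are prescribed but loops and parallel edges are allowed. Simple graphs behave differently. For example, at least $d$ edges of a $d$-regular simple graph leave every set of $d$ points, however close together these points are, whereas two edges are enough in a multigraph.

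Cornelissen, Hoeksma, Manthey, Narayanaswamy and Rahul~\cite{CornelissenHMNR13} investigated the following problem:
\begin{center}
\begin{boxedminipage}{.99\textwidth}
\MCF\\
\begin{tabular}{ r l }
\textit{~~~~Instance:} & A set $V$ of $n$ points, a metric $w$ on $V$, and an integer $d$\\
& such that $2\leq d<n$ and $dn$ is even.\\
\textit{Task:} & Find a connected $d$-regular simple graph with vertex set $V$\\
& whose total edge weight is minimum.\\
\end{tabular}
\end{boxedminipage}
\end{center}
They gave a $3$-approximation algorithm for all $d$. For even $d$ they gave the ratio $r+1$, where $r$ is the ratio of any algorithm for metric TSP; the Christofides--Serdyukov algorithm thus yields $5/2$. They also proved that the problem is at least as hard to approximate as metric TSP. The journal version~\cite{CornelissenHMNRW18} treats higher connectivity and irregular degrees, and Narayanaswamy and Rahul~\cite{NarayanaswamyR15} found an approximation scheme for degrees linear in $n$. To the best of our knowledge, the ratios $3$ and $r+1$ have not been improved for any fixed $d\geq 3$. In particular, it has remained open whether the ratio $3/2$ is attainable for any such $d$. Progress on TSP cannot answer this through the bound $r+1$, which is never below $2$.

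We answer the question for all even degrees. In Section~\ref{sec:even} we give a $3/2$-approximation algorithm for \MCF{} with even $d$. By the hardness result above, any better ratio would carry over to metric TSP. For odd $d$ we do not reach $3/2$, and we observe in Section~\ref{sec:defs} that doing so would give the same ratio for the $T$-tour problem. In Section~\ref{sec:odd} we improve the ratio for odd $d$ from $3$ to $2+4/d$ for $d\geq 5$ and to $8/3$ for $d=3$. All our algorithms are deterministic, and $d$ is part of the input.

Our approach resembles the treatment of \textsc{Edge Editing to a Connected Graph of Given Degrees} by Golovach~\cite{Golovach13}. There, the edits that repair the degrees are viewed as trails alternating between deleted and added edges. Long pieces of these trails are replaced by short ones with the same ends, the deleted edges are chosen so that connectivity survives, and the degree constraints themselves are handled by matching. We likewise start from a connected graph with wrong degrees and edit it. A matching computation decides between which vertices degree has to be moved. Each chain of such moves is then carried out along an alternating trail of length two that keeps the graph connected. In trees, this short exchange is the \emph{adoption} of Fekete et al.~\cite{FeketeKKRY97}, who selected adoptions by a minimum cost flow.

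Two new ingredients make the editing cheap. The first is the starting graph: a lightest connected graph in which every vertex \emph{owns} $d/2$ of its edges. It can be found by matroid intersection, and for $d=2$ it is a variant of the $1$-tree of Held and Karp~\cite{HeldK70}. The second is Lemma~\ref{lem:split}. It splits an optimal solution, by alternating signs along an Euler trail, into two halves, either of which repairs the starting graph without using parallel edges.

\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent
{\bf Graphs.}
Graphs are undirected and simple, and their vertex set is $V$ unless stated otherwise. We say \emph{multigraph} when parallel edges may occur. The degree of $v$ in $G$ is $\deg_G(v)$, the set of its neighbors is $N_G(v)$, and $N_G[v]=N_G(v)\cup\{v\}$. A \emph{non-edge} of $G$ is a pair of distinct non-adjacent vertices. We write $G+A$ for the result of adding a set $A$ of non-edges, and $G-e$ or $G-v$ for the result of deleting an edge or a vertex. An edge $e$ of a connected graph $G$ is a \emph{bridge} if $G-e$ is disconnected; the two components of $G-e$ are its \emph{sides}. A \emph{$d$-factor} is a $d$-regular graph on $V$.

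An \emph{orientation} names one end-vertex of each edge as its \emph{owner}. We use three standard facts about a multigraph whose degrees are all even. Every edge cut has even size. There is an orientation in which each vertex owns half of its edges. If the multigraph is connected, then it has an \emph{Euler trail}, that is, a closed walk using each edge once.

\medskip
\noindent
{\bf Weights.}
The metric $w$ takes non-negative rational values, $w(vv)=0$, and $w(uv)\leq w(ux)+w(xv)$ for all $u,x,v\in V$. Distinct points may be at distance zero. For a graph, or a multiset of ordered or unordered pairs, $w(\cdot)$ denotes the total weight. The conditions on $d$ and $n$ guarantee that a connected $d$-factor exists. Throughout, $G^*$ is a fixed one of minimum weight, and $\opt=w(G^*)$. An \emph{$\alpha$-approximation algorithm} runs in polynomial time and returns a solution of weight at most $\alpha$ times the optimum.

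\medskip
\noindent
{\bf Corrections.}
A \emph{transfer} is an ordered pair $(u,v)$ of distinct vertices. It stands for moving one unit of degree from $u$ to $v$, and we say that $u$ \emph{sends} it and $v$ \emph{receives} it. A \emph{correction} of a graph $H$ is a pair $(A,X)$, where $A$ is a set of non-edges of $H$ and $X$ is a multiset of transfers. Its \emph{cost} is $w(A)+w(X)$, and the \emph{resulting degree} of a vertex $v$ is
\[
b(v)=\deg_{H+A}(v)+\#\{\text{transfers received by }v\}-\#\{\text{transfers sent by }v\}.
\]
The correction is \emph{feasible} if $b(v)-d$ is even and non-negative for all $v$. It is \emph{exact} if $b(v)=d$ for all $v$.

A transfer from $u$ to $v$ is carried out by editing along an alternating trail $u,z,v$.

\begin{lemma}\label{lem:adopt}
Let $u,v$ be distinct vertices of a connected graph $G$. Suppose that $\deg_G(u)>\deg_G(v)$, or that $uv$ is a bridge and $\deg_G(u)\geq 2$. Then there is $z\in N_G(u)\setminus N_G[v]$ such that the graph $G'=G-uz+vz$ is connected. Moreover, $w(G')\leq w(G)+w(uv)$.
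\end{lemma}

\begin{proof}
The weight bound is the triangle inequality. Under either hypothesis $\deg_G(u)\geq 2$. We distinguish two cases.

\medskip
\noindent
{\bf Case 1.} Some edge $uy$ is a bridge with $v$ on the side of $y$, possibly with $y=v$. Let $z$ be a neighbor of $u$ other than $y$. Then $z$ is on the side of $u$. Since $uy$ is the only edge between the sides, $z\notin N_G[v]$. In $G-uz$ there is still a path from $u$ through $y$ to $v$. Hence $G'$ has a path from $u$ to $z$, and so it is connected.

\medskip
\noindent
{\bf Case 2.} There is no such bridge. Then the first hypothesis holds, so $|N_G(u)\setminus\{v\}|>|N_G(v)\setminus\{u\}|$ and we can pick $z\in N_G(u)\setminus N_G[v]$. If $uz$ is not a bridge, then $G-uz$ is already connected. Otherwise $v$ is on the side of $u$, and the edge $vz$ joins the two sides.
\end{proof}

We call the passage from $G$ to $G'$ an \emph{adoption from $u$ to $v$}. It lowers the degree of $u$ by one, raises the degree of $v$ by one, and changes no other degree.

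\begin{lemma}\label{lem:realize}
Let $(A,X)$ be a feasible correction of a connected graph $H$. In time polynomial in $n$ and $|X|$, one can find a connected graph $G$ of minimum degree at least $d$ and a correction $(\emptyset,X')$ of $G$ with the same resulting degrees such that $|X'|\leq|X|$ and
\[
w(G)+w(X')\leq w(H)+w(A)+w(X).
\]
If $(A,X)$ is exact, then $G$ is a $d$-factor.
\end{lemma}

\begin{proof}
Start with $G=H+A$ and $X'=X$. Apply the first rule below as long as possible, and then the second.

\medskip
\noindent
{\bf Rule 1.} If $X'$ contains $(u,x)$ and $(x,v)$, then replace them by $(u,v)$, or by nothing if $u=v$.

\medskip
\noindent
{\bf Rule 2.} If $\deg_G(v)<d$, then choose $(u,v)\in X'$, perform an adoption from $u$ to $v$, and remove this transfer from $X'$.

\medskip
We check that Rule 2 can be executed. As $b(v)\geq d>\deg_G(v)$, the vertex $v$ receives a transfer $(u,v)$. Since Rule 1 does not apply, $u$ receives no transfer. Therefore $\deg_G(u)>b(u)\geq d>\deg_G(v)$, and Lemma~\ref{lem:adopt} applies.

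Both rules preserve the resulting degrees and the connectivity of $G$, decrease $|X'|$, and do not increase $w(G)+w(X')$. When they stop, every degree of $G$ is at least $d$. Finally, $\sum_v\deg_G(v)=\sum_v b(v)$. For an exact correction this sum is $dn$, so $G$ is $d$-regular.
\end{proof}

\medskip
\noindent
{\bf Hardness of \MCF.}
We end this section with a reason to expect the odd case to be harder. In the \emph{$T$-tour problem}, we are given a metric on a set $Y$ and a subset $T\subseteq Y$ of even size. The task is to find a lightest connected multigraph on $Y$ whose set of odd-degree vertices is $T$. Metric TSP is the case $T=\emptyset$. For general $T$, Seb\H{o}~\cite{Sebo13} obtained the ratio $8/5$, and the best ratio known to us is $11/7$, due to Traub~\cite{Traub20}.

\begin{proposition}\label{prop:hard}
Let $d\geq 3$ be a fixed odd integer. If \MCF{} has an $\alpha$-approximation algorithm, then so does the $T$-tour problem.
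\end{proposition}

\begin{proof}
Replace each $y\in Y$ by a set $V_y$ of copies at distance zero from each other. Let its size be $n_y=2|Y|+2d+1$ if $y\in T$ and $n_y=2|Y|+2d$ otherwise. The total number of points is even. In a $d$-factor, the number of edges leaving $V_y$ has the parity of $dn_y$. Hence contracting the sets $V_y$ turns a connected $d$-factor into a $T$-tour of the same weight.

Conversely, some optimal $T$-tour uses each pair at most twice. The degree $t_y$ of $y$ in it is at most $2|Y|$ and has the parity of $n_y$. Number $V_y$ cyclically by $0,\ldots,n_y-1$, and join all pairs at cyclic distance at most $(d-1)/2$. This gives a connected $(d-1)$-regular graph on $V_y$. Let $h=(n_y-t_y)/2$, so that $d\leq h\leq n_y/2$, and add the new edges $\{i,i+h\}$ for $0\leq i<h$. Exactly $t_y$ vertices of $V_y$ still have degree $d-1$. Attach to each of them one of the $t_y$ tour edges at $y$. We obtain a connected $d$-factor with the weight of the tour, so the two optima are equal.
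\end{proof}

\section{A $3/2$-approximation for even degrees}\label{sec:even}
This section is devoted to our main result.

\begin{theorem}\label{thm:even}
\MCF{} with even $d$ has a $3/2$-approximation algorithm.
\end{theorem}

\subsection{Technical lemmas}
We rely on two classical algorithms; see also Chapters 41 and 36 of~\cite{Schrijver03}.

\begin{theorem}[Edmonds~\cite{Edmonds79}]\label{thm:intersection}For two matroids on a common weighted ground set, given by independence oracles, a common base of minimum weight can be found in polynomial time if a common base exists.
\end{theorem}

\begin{theorem}[Edmonds and Johnson~\cite{EdmondsJ70}]\label{thm:EJ}
Let $B$ be an integer matrix such that the absolute values in each column sum to at most $2$. For integer vectors $g,u$ and a rational vector $c$, the integer program $\min\{c^{\mathsf T}x\mid Bx=g,\ 0\leq x\leq u,\ x\text{ integral}\}$ can be solved in polynomial time.
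\end{theorem}

The next lemma supplies the starting graphs of both our algorithms. Let $\mathcal U$ be a list of non-empty subsets of $V$, with repetitions allowed. Call a set of edges \emph{assignable} if its edges can be mapped injectively to the entries of $\mathcal U$ so that each edge has an end-vertex in its image. The assignable sets are the independent sets of a transversal matroid. A graph \emph{fits} $\mathcal U$ if its edge set is assignable and has size $|\mathcal U|$. In that case we orient it by letting each edge be owned by an end-vertex that lies in its image.

\begin{lemma}\label{lem:start}
If some connected graph fits $\mathcal U$, then a lightest such graph, together with its orientation, can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $m=|\mathcal U|$. By the hypothesis, $n-1\leq m\leq\binom n2$, and the transversal matroid on $\binom V2$ has rank $m$. Its bases are thus the edge sets of the graphs that fit $\mathcal U$. Independence is tested, and an assignment is found, by bipartite matching.

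The edge sets that can be made acyclic by deleting at most $m-n+1$ edges are the independent sets of a second matroid, an elongation of the graphic matroid. Its bases are the edge sets of the connected graphs on $V$ with $m$ edges. Apply Theorem~\ref{thm:intersection} to these two matroids.
\end{proof}

In the rest of this section $d$ is even. The following lemma is the core of the proof.

\begin{lemma}\label{lem:split}
Let $H$ be a graph with an orientation in which every vertex owns exactly $d/2$ edges. Then $H$ has two feasible corrections, neither of which repeats a transfer, whose costs sum to $\opt$.
\end{lemma}

\begin{proof}
Both $H$ and $G^*$ have $m=dn/2$ edges. Call an edge of $G^*$ \emph{old} if it belongs to $H$ and \emph{new} otherwise, and let $\ell$ be the number of old edges. For $v\in V$, let $\mu(v)$ be the number of edges of $H$ that are incident with $v$, are not owned by $v$, and do not belong to $G^*$. Every edge of $H$ outside $G^*$ is counted at exactly one vertex, so $\sum_v\mu(v)=m-\ell$. Hence the number $q$ of vertices with odd $\mu(v)$ satisfies
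\begin{equation}\label{eq:parity}
q\equiv m-\ell \pmod 2.
\end{equation}

An \emph{end} is a pair $(e,v)$ with $e\in E(G^*)$ and $v\in e$. We claim that the ends can be given signs $+$ and $-$ so that
\begin{itemize}
\item[i)] the two ends of a new edge have equal signs, and the two ends of an old edge have opposite signs;
\item[ii)] the number $p(v)$ of positive ends at $v$ is $d/2$ if $\mu(v)$ is even, and is $d/2-1$ or $d/2+1$ if $\mu(v)$ is odd.
\end{itemize}
An Euler trail of $G^*$ lists the $2m$ ends in a cyclic order. Two consecutive ends either belong to one edge or form a \emph{passage} of the trail through a vertex. Every vertex has $d/2\geq 1$ passages, and there are $m$ passages in total. Mark one passage at each vertex with odd $\mu(v)$. We require the sign to change along each old edge and at each unmarked passage, and nowhere else. This asks for $\ell+(m-q)$ changes, an even number by~\eqref{eq:parity}. So the requirements can be met around the cyclic order, and the resulting signs satisfy i) and ii).

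Define a correction $(A,X)$ of $H$ as follows. The set $A$ consists of the new edges with positive ends. For each old edge $uv$ with owner $v$, the multiset $X$ contains the transfer $(u,v)$ if the end at $v$ is positive.

We compute the resulting degree of a vertex $v$. The edges of $H$ owned by $v$ contribute $d/2$. The edges of $H$ at $v$ that are neither owned by $v$ nor in $G^*$ contribute $\mu(v)$. Every other contribution comes from an edge $e$ of $G^*$ at $v$, and there are three possibilities.
\begin{itemize}
\item If $e$ is new, then it lies in $A$ exactly when $(e,v)$ is positive.
\item If $e$ is old and owned by $v$, then the edge itself has been counted already, and $v$ receives a transfer along $e$ exactly when $(e,v)$ is positive.
\item If $e$ is old and owned by its other end-vertex, then the edge contributes one. By i), $v$ sends a transfer along $e$ exactly when $(e,v)$ is negative.
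\end{itemize}
In each case the contribution is $1$ if $(e,v)$ is positive and $0$ otherwise. Thus
\[
b(v)=d/2+\mu(v)+p(v).
\]
By ii), $b(v)-d$ equals $\mu(v)$ if $\mu(v)$ is even, and $\mu(v)\pm1$ if $\mu(v)$ is odd. It is therefore even and non-negative, and $(A,X)$ is feasible.

Reversing all signs preserves i) and ii), so it yields a second feasible correction. Each edge of $G^*$ is paid for in exactly one of the two: a new edge as a member of $A$, and an old edge as a transfer. Their costs sum to $w(G^*)$.
\end{proof}

\begin{lemma}\label{lem:compute}
Given $H$ as in Lemma~\ref{lem:split}, a feasible correction $(A,X)$ of cost at most $\opt/2$ with $|X|\leq n^2$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Introduce integer variables $a_e\in\{0,1\}$ for the non-edges $e$ of $H$, $x_{(u,v)}\in\{0,1\}$ for the transfers, and $s_v\in\{0,\ldots,n\}$ for the vertices. Minimize $\sum_e w(e)a_e+\sum_{(u,v)}w(uv)x_{(u,v)}$ subject to
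\[
\sum_{e\ni v}a_e+\sum_{u\neq v}\bigl(x_{(u,v)}-x_{(v,u)}\bigr)-2s_v=d-\deg_H(v)\qquad\text{for all }v\in V.
\]
The solutions correspond to the feasible corrections without repeated transfers, with $b(v)=d+2s_v$. The bound on $s_v$ is no restriction, since $b(v)\leq 2(n-1)$. Theorem~\ref{thm:EJ} applies to this program, and its optimum is at most $\opt/2$ by Lemma~\ref{lem:split}.
\end{proof}

\subsection{Construction of the factor}
The resulting degrees of a feasible correction may exceed $d$. We show that the excess can be removed at no cost without creating parallel edges.

\begin{lemma}\label{lem:trim}
Let $(A,X)$ be a feasible correction of a connected graph $H$. A connected $d$-factor of weight at most $w(H)+w(A)+w(X)$ can be found in time polynomial in $n$ and $|X|$.
\end{lemma}

\begin{proof}
Take $G$ and $X'$ from Lemma~\ref{lem:realize}, and let $J$ be the multigraph obtained from $X'$ by forgetting directions. Since the resulting degrees are even, $\deg_G(v)+\deg_J(v)$ is even for all $v$. We apply three more rules, each as long as possible before the next. They keep $G$ simple, connected and of minimum degree at least $d$, and they do not increase $w(G)+w(J)$.

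\medskip
\noindent
{\bf Rule 3.} If $J$ has two edges $ux$ and $xv$, then replace them by $uv$, or by nothing if $u=v$.

\medskip
This preserves the parities of the degrees of $J$. Afterwards $J$ is a matching that covers exactly the odd-degree vertices of $G$. Each of these vertices has degree at least $d+1$.

\medskip
\noindent
{\bf Rule 4.} Remove an edge $uv$ from $J$ and do the following.
\begin{itemize}
\item[i)] If $uv$ is a non-edge of $G$, then add it to $G$.
\item[ii)] If $uv$ is an edge of $G$ that is not a bridge, then delete it from $G$.
\item[iii)] If $uv$ is a bridge of $G$, then perform an adoption from $u$ to $v$.
\end{itemize}

The adoption exists by Lemma~\ref{lem:adopt}. In each case $G$ stays connected and its weight grows by at most $w(uv)$. The degrees of $u$ and $v$ change by one, so they become even and remain at least $d$. No other degree changes. Once $J$ is empty, all degrees of $G$ are even.

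\medskip
\noindent
{\bf Rule 5.} If $\deg_G(v)\geq d+2$, then perform the first applicable step.
\begin{itemize}
\item[i)] If $G-v$ is disconnected, then choose neighbors $x,y$ of $v$ in different components of $G-v$, and replace $vx$ and $vy$ by $xy$.
\item[ii)] If $v$ has non-adjacent neighbors $x,y$, then replace $vx$ and $vy$ by $xy$.
\item[iii)] Delete the three edges of a triangle in $N_G[v]$.
\end{itemize}

In i), the pair $xy$ is a non-edge. All cuts of $G$ are even, so each component of $G-v$ is joined to $v$ by at least two edges, and it stays attached to $v$. In ii), the graph $G-v$ is connected and $v$ keeps at least $d$ edges. In both cases only the degree of $v$ changes, it drops by two, and the weight does not grow. In iii), $N_G[v]$ is a clique with at least $d+3\geq5$ vertices. All of them have degree at least $d+2$, and the clique stays connected when the edges of a triangle are deleted.

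Rule 5 keeps all degrees even and decreases the number of edges. When it no longer applies, $G$ is a connected $d$-factor.
\end{proof}

We can now state the algorithm.

\medskip
\noindent
{\bf Step 1.} Let $\mathcal U$ contain $d/2$ copies of $\{v\}$ for each $v\in V$. Using Lemma~\ref{lem:start}, find a lightest connected graph $H$ that fits $\mathcal U$.

\medskip
\noindent
{\bf Step 2.} Find a feasible correction $(A,X)$ of $H$ by Lemma~\ref{lem:compute}.

\medskip
\noindent
{\bf Step 3.} Return the connected $d$-factor obtained from $H$ and $(A,X)$ by Lemma~\ref{lem:trim}.

\medskip
A graph fits $\mathcal U$ exactly when it has an orientation in which each vertex owns $d/2$ edges. The graph $G^*$ has such an orientation because $d$ is even. Hence $H$ exists and $w(H)\leq\opt$. The correction costs at most $\opt/2$, so the output has weight at most $\frac32\opt$. Every step takes polynomial time, and Theorem~\ref{thm:even} is proved.

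\section{An approximation for odd degrees}\label{sec:odd}
In this section $d\geq 3$ is odd, and so $n$ is even. We prove the following theorem.

\begin{theorem}\label{thm:odd}
\MCF{} with odd $d$ has a $(2+4/d)$-approximation algorithm. For $d=3$ it has an $8/3$-approximation algorithm.
\end{theorem}

\subsection{Preliminaries}
A vertex can no longer own $d/2$ edges, so we let nearby vertices share an edge. To select them, we cover $V$ by cycles while avoiding short odd ones.

A \emph{grouping} $\mathcal C$ is a partition of $V$ into cyclically ordered sets, called \emph{groups}, such that every group of odd size has at least $d+2$ vertices. The weight $w(C)$ of a group $C$ is the weight of its cycle, where a group $\{u,v\}$ has weight $2w(uv)$. We put $w(\mathcal C)=\sum_{C\in\mathcal C}w(C)$.

The next lemma uses the greedy forest heuristic of Imieli\'nska, Kalantari and Khachiyan~\cite{ImielinskaKK93}; see also Goemans and Williamson~\cite{GoemansW94}. We include the analysis because we compare the forest with $G^*$.

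\begin{lemma}\label{lem:group}
A grouping of weight at most $\frac4d\opt$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Start with the edgeless forest $\Phi$, and call a component \emph{small} if it has at most $d$ vertices. Scan all pairs in order of non-decreasing weight. Add a pair to $\Phi$ if it joins two different components of which at least one is small.

Fix $\tau\geq0$, and consider the moment when exactly the pairs of weight at most $\tau$ have been scanned. Let $s$ be the number of small components at this moment, and let $U$ be the vertex set of one of them. No pair leaving $U$ has been scanned, because it would have been added. So all pairs leaving $U$ have weight greater than $\tau$. Since $n>d$, this also shows that the final forest has no small component.

At least $|U|(d-|U|+1)\geq d$ edges of $G^*$ leave $U$. Hence $G^*$ has at least $ds/2$ edges of weight greater than $\tau$. On the other hand, every edge added to $\Phi$ later decreases the number of small components, so the final forest has at most $s$ edges of weight greater than $\tau$. Integrating over $\tau$ gives $w(\Phi)\leq\frac2d\opt$.

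Double each tree of $\Phi$ and shortcut an Euler trail of it to a cycle. The cycles have total weight at most $2w(\Phi)$. Each has at least $d+1$ vertices, and $d+1$ is even, so they form a grouping.
\end{proof}

For $d=3$ only triangles have to be avoided, and a stronger tool is available.

\begin{theorem}[Cornu\'ejols and Pulleyblank~\cite{CornuejolsP80}]\label{thm:CP}
For every graph, consider the polytope of non-negative edge vectors whose entries sum to at most $2$ on the edges at each vertex and on the edges of each triangle. All vertices of this polytope are integral.
\end{theorem}

\begin{lemma}\label{lem:group-three}
If $d=3$, then a grouping of weight at most $\frac23\opt$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Take the polytope of Theorem~\ref{thm:CP} for the complete graph on $V$, and its face on which the sum at every vertex equals $2$. The vector with value $2/3$ on the edges of $G^*$ and $0$ elsewhere lies in this face. Linear programming therefore finds an integral point of the face with weight at most $\frac23\opt$. Such a point describes a cover of $V$ by disjoint doubled edges and cycles of length at least $4$, which is a grouping.
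\end{proof}

\subsection{The algorithm for odd degrees}
By Lemmas~\ref{lem:group} and~\ref{lem:group-three}, it suffices to show that a grouping $\mathcal C$ can be turned, in polynomial time, into a connected $d$-factor of weight at most $2\,\opt+w(\mathcal C)$.

\medskip
\noindent
{\bf Step 1.} In each group $C$, take a lightest matching among those that consist of $\lfloor|C|/2\rfloor$ edges of its cycle. Let $M$ be the union of these matchings, and let $Q$ be the set of unmatched vertices.

\medskip
Averaging over the rotations of each cycle shows that $w(M)\leq w(\mathcal C)/2$. The set $Q$ has one vertex in each odd group, and $|Q|$ is even. For $q\in Q$, we write $C_q$ for the group containing $q$.

\medskip
\noindent
{\bf Step 2.} Let $\mathcal U$ contain $(d-1)/2$ copies of $\{v\}$ for each $v\in V$, and one copy of $\{u,v\}$ for each $uv\in M$. Using Lemma~\ref{lem:start}, find a lightest connected graph $H$ that fits $\mathcal U$.

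\begin{lemma}\label{lem:start-odd}
Some connected spanning subgraph of $G^*$ fits $\mathcal U$. Consequently, $H$ exists and $w(H)\leq\opt$.
\end{lemma}

\begin{proof}
Extend $M$ to a perfect matching $M'$ of $V$ by pairing the vertices of $Q$ arbitrarily. The multigraph formed by $G^*$ and $M'$ is $(d+1)$-regular, so it has an orientation in which every vertex owns $(d+1)/2$ edges. For each edge of $M'$, one end-vertex then owns $(d-1)/2$ edges of $G^*$ and the other owns $(d+1)/2$. Hence $E(G^*)$ contains an assignable set of size $|\mathcal U|$.

A spanning tree of $G^*$ is assignable as well: root it, and map the edge from each non-root vertex $v$ to its parent to a copy of $\{v\}$. Since the assignable sets form a matroid, the tree extends within $E(G^*)$ to an assignable set of size $|\mathcal U|$.
\end{proof}

In the orientation of $H$, every vertex owns $(d-1)/2$ edges, except that exactly one end-vertex of each edge of $M$ owns $(d+1)/2$.

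\medskip
\noindent
{\bf Step 3.} For each $q\in Q$, choose a non-edge $x_qy_q$ of $H$ inside $C_q$.

\medskip
Such a non-edge exists. Every edge of $H$ inside $C_q$ is owned by a vertex of $C_q$, and these vertices own $(d|C_q|-1)/2$ edges in total. This is less than $\binom{|C_q|}2$, because $|C_q|\geq d+2$. Shortcutting the cycle of $C_q$ gives
\begin{equation}\label{eq:triangle}
w(x_qy_q)+w(x_qq)+w(y_qq)\leq w(C_q).
\end{equation}

\medskip
\noindent
{\bf Step 4.} Form a multiset $X_0$ of transfers. For each edge $uv$ of $H$ with owner $v$, include $(u,v)$. For each $uv\in M$ such that $u$ owns $(d+1)/2$ edges, include $(u,v)$.

\medskip
The transfers of the first kind bring the resulting degree of each vertex to twice the number of edges that it owns. So $(\emptyset,X_0)$ has resulting degree $d$ outside $Q$ and $d-1$ on $Q$, and its cost is $w(H)+w(M)$.

It remains to supply the vertices of $Q$. We do it by adding half of the non-edges $x_qy_q$ and moving degree along $H$. To \emph{push} a unit along a path of $H$ means to do the following for each edge $uv$ of the path, traversed from $u$ to $v$. If the transfer created for this edge of $H$ in Step 4 is $(u,v)$, then add a second copy of it; if it is $(v,u)$, then remove it. A push lowers the resulting degree of the first vertex of the path by one, raises that of the last vertex by one, and changes no other.

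\medskip
\noindent
{\bf Step 5.} Find edge-disjoint paths $P_1,\ldots,P_h$ in $H$, where $h=|Q|/2$, whose end-vertices are exactly the vertices of $Q$. Denote the end-vertices of $P_i$ by $q_i^1$ and $q_i^2$. For $j=1,2$, construct a correction $(A_j,X_j)$ from $(\emptyset,X_0)$ by doing the following for each $i$, with $q=q_i^j$.
\begin{itemize}
\item[i)] Add $x_qy_q$ to $A_j$.
\item[ii)] Add the transfers $(x_q,q)$ and $(y_q,q)$, omitting one whose sender is $q$ itself.
\item[iii)] Push a unit along $P_i$ from $q$ to the other end-vertex.
\end{itemize}

To find the paths, take a spanning tree of $H$ and keep the edges that separate $Q$ into two parts of odd size. They form a forest whose odd-degree vertices are exactly those of $Q$, and this forest decomposes into paths as required.

\medskip
\noindent
{\bf Step 6.} Apply Lemma~\ref{lem:realize} to $H$ and the cheaper of the two corrections, and return the resulting graph.

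\medskip
The non-edges $x_qy_q$ are distinct because the groups are disjoint. Operations i) and ii) together raise the resulting degree of $q$ to $d+1$ and leave the others unchanged. Operation iii) then brings both end-vertices of $P_i$ to $d$. So both corrections are exact, and the output is a connected $d$-factor.

We add up the costs of the two corrections. An edge of $H$ outside the paths carries one transfer in each of them. An edge on a path is pushed along in opposite directions, so it carries two transfers in one correction and none in the other. Thus every edge of $H$ is paid for twice in total, and so is every edge of $M$. For each $q\in Q$, the left side of~\eqref{eq:triangle} is paid once. Hence the cheaper correction costs at most
\[
w(H)+w(M)+\frac12\sum_{q\in Q}w(C_q)\leq w(H)+w(\mathcal C).
\]
By Lemmas~\ref{lem:realize} and~\ref{lem:start-odd}, the output has weight at most $2w(H)+w(\mathcal C)\leq2\,\opt+w(\mathcal C)$. The corrections have $O(n^2)$ transfers, so all steps take polynomial time. This completes the proof of Theorem~\ref{thm:odd}.

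\section{Conclusions}
We showed that \MCF{} can be approximated within $3/2$ for every even $d$, and within a ratio below $3$ for every odd $d$. For even $d$, the only remaining gap is that between $3/2$ and the best ratio for metric TSP, and it would be interesting to close it by a reduction. For odd $d$, Proposition~\ref{prop:hard} suggests aiming at the ratio of the $T$-tour problem. One obstacle is Rule 5, which cannot be applied at a vertex all of whose edges are bridges. The proof of Lemma~\ref{lem:split} works for arbitrary even degrees, but Rules 2, 4 and 5 use that all target degrees are equal. Is the ratio $3/2$ attainable for every even degree sequence that has a connected realization? Finally, can it be attained when the factor has to be $k$-edge-connected?

\end{document}
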